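\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{On the Ultimate Accuracy of a Saturating Detector Array for Measuring Intensity-Correlated Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An array of single-photon avalanche diodes (SPADs) measures the correlations of its own clicks, which differ from those of the light at first order in the count rate. We determine exactly how much of this difference can be removed by data processing. Let each of $n$ field points be viewed by $M$ free-running pixels, and let the probability that a pixel is still recovering never exceed $D_*$. For classical light of arbitrary statistics and coherence time, the smallest worst-case error in the time-resolved $\ln g^{(n)}$ that any algorithm can achieve is $4n\artanh q^M$, where $q=(1-\sqrt{1-D_*})/(1+\sqrt{1-D_*})$. The limit is attained by giving each click one of $M$ tabulated weights, without calibrating the recovery curve or the afterpulsing. With sixteen pixels and $D_*=1/2$, the worst-case error in $g^{(2)}$ falls from a factor of four to six parts per million. We also find the optimal autocorrelation error up to a constant factor, bound the noise, and treat modulated, thermal and nonclassical sources.
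\end{abstract}

\section{Introduction}

The second-order correlation function $g^{(2)}=\langle I_1(t)I_2(t')\rangle/\langle I_1(t)\rangle\langle I_2(t')\rangle$ of Hanbury Brown and Twiss \cite{HBT} owes much of its usefulness to its insensitivity to loss: a constant detection efficiency cancels in the ratio. The efficiency of a SPAD is not constant, however. Each click blinds the pixel for a dead time $\tau_D$, so that the loss is greatest just when the light is bright. Such a loss does not cancel, and its size depends on the photon statistics that one set out to measure.

Boiko \emph{et al.} \cite{Boiko} computed $g^{(2)}$ from the click streams of a monolithic $4\times4$ array by counting all coincidences and dividing by the product of the single counts. This removes the distortions of start--stop histograms, and they concluded that the normalization is correct throughout the dynamic range of the pixels. What is correctly normalized is the correlation of the clicks. For a sinusoidally modulated source with $g^{(2)}(0)=1.5$, the algorithm returns $1.275$ at the top of that range (Sec.~\ref{sec:mod}).

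Several remedies are known. Corrections have been derived for particular stationary sources \cite{Schatzel,Ann}, and statistically efficient estimators exist for a deterministic periodic flux \cite{Jorgensen}. Clark \emph{et al.} \cite{Clark} saw the bunching peak of pseudothermal light fall from $2.00$ to $1.18$ with increasing flux. They proposed sharing the light among $M$ detectors, which lowers the error as $1/M$. For isolated pulses, Fiur\'a\v{s}ek \cite{Fiurasek26}, building on Ref.~\cite{Kovalenko}, gave an estimator of $g^{(2)}(0)$ that is exact for up to $M$ photons. Limits on what the click statistics of such pulses reveal were studied in Refs.~\cite{Kumazawa,Fiurasek25}. These works do not determine the best accuracy obtainable from complete time-tag records of an unknown, fluctuating field.

\begin{table}[t]
\caption{\label{tab}Worst-case systematic error in $\ln g^{(2)}$ for two groups of $M$ pixels and classical light. Every row uses all $2M$ pixels at the same illumination. No algorithm can improve on the last row.}
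\begin{center}\small
\begin{tabular}{llccc}
\hline
Click weights & Error & $M=4$ & $M=4$ & $M=8$\\
 & & $D_*=0.1$ & $D_*=0.5$ & $D_*=0.5$\\
\hline
Unit \cite{Boiko,Clark} & $-2\ln(1-D_*)$ & $0.21$ & $1.39$ & $1.39$\\
Inverse ready fraction & $-2\ln(1-D_*^M)$ & $2.0\times10^{-4}$ & $0.13$ & $7.8\times10^{-3}$\\
Eq.~(\ref{weights}) & $8\artanh q^M$ & $3.8\times10^{-6}$ & $6.9\times10^{-3}$ & $6.0\times10^{-6}$\\
\hline
\end{tabular}
\end{center}
\end{table}

Here we find that accuracy in closed form, together with an algorithm that attains it (Table~\ref{tab}). Two of the ingredients are established ideas. Dividing counts by the fraction of detectors or trials still available is the principle of the Coates correction \cite{Coates} and of the Nelson--Aalen estimator \cite{Aalen}. It gives the middle row of the table, and for an isolated pulse it reproduces the estimator of Ref.~\cite{Fiurasek26}. Pairing polynomial approximation with moment-matched distributions is a standard route to minimax bounds in statistics \cite{Lepski,WuYang}. For dead time, it turns out to give upper and lower bounds that coincide. At small $D_*$ the optimum is $4^{M-1}$ times smaller than the middle row.

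Section~\ref{sec:imager} describes the detector and the algorithm, and states the main result. Section~\ref{sec:multi} proves it and extends it to autocorrelations and unequal pixels. Section~\ref{sec:results} applies it to different source types. The work is theoretical, and our numbers are evaluations of the formulas derived below.

\section{Structure of the weighted $g^{(2)}$ imager}\label{sec:imager}

Each of $n\ge2$ field points is viewed by a group of $M$ pixels, placed behind a balanced splitter or well inside one coherence area. A $4\times4$ chip provides two groups of eight. An \emph{arrival} is a photoelectron that would fire a pixel having no memory. The factorial moment densities of the arrivals are the normally ordered correlation functions of the field, with the efficiencies absorbed \cite{Glauber,Kelley}, and no two arrivals are simultaneous. A measurement consists of independent runs, each starting at $t=0$ with the pixels at rest. The \emph{record} of a run lists the time and pixel of every click.

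We call a pixel \emph{ready} at time $t$ if it has not clicked during $[t-\Theta,t)$. The window $\Theta$ is chosen to cover the memory of the detector. The model consists of three assumptions.
\begin{itemize}
\item[(A)] Each arrival lands on a uniformly random pixel of its group, independently of the arrival times and of the earlier state of the detectors.
\item[(B)] A ready pixel clicks when, and only when, an arrival lands on it.
\item[(C)] The pixels are identical, independent devices, each driven by its own arrivals. Arrivals within a time $\tau_D$ after a click have no effect, where $0<\tau_D\le\Theta$.
\end{itemize}
Between $\tau_D$ and $\Theta$ a pixel may recover gradually and may afterpulse according to any unknown law. We refer to the case $\Theta=\tau_D$ as \emph{pure dead time}. Timing jitter is neglected. Dark counts, unequal pixels and crosstalk are taken up in Secs.~\ref{sec:upper}, \ref{sec:noise} and \ref{sec:quantum}.

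For classical light, the arrivals at group $k$ are Poissonian once a random intensity $\lambda_k(t)$ is fixed. The joint law of the intensities is arbitrary. We define the \emph{load} $D_k(t)$ as the probability, at fixed intensities, that a given pixel is not ready. The class $\mathcal C$ consists of all classical fields with $D_k(t)\le D_*$ in every realization, where $0<D_*<1$. For pure dead time, a pixel that is not ready has received an arrival in the last $\tau_D$. One may therefore take $D_*=1-e^{-x}$ if the intensity per pixel integrates to at most $x$ over any dead time.

Choose time bins $I_1,\dots,I_n$ that begin after $t=0$, and put $\Lambda_k=\int_{I_k}\lambda_k\,dt$. The quantity to be measured, assumed nonzero, is
\begin{equation}
g^{(n)}=\frac{\langle\Lambda_1\cdots\Lambda_n\rangle}{\langle\Lambda_1\rangle\cdots\langle\Lambda_n\rangle}.
\end{equation}

The algorithm discards clicks from pixels that were not ready. Every other click receives a weight $w_m$, where $m$ is the number of ready pixels in its group at that instant, including the one that clicks. Let $Y_k$ be the total weight collected by group $k$ in bin $I_k$. Since $Y_k$ is bounded, averaging over many runs gives
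\begin{equation}
\tilde g^{(n)}=\frac{\langle Y_1\cdots Y_n\rangle}{\langle Y_1\rangle\cdots\langle Y_n\rangle}.
\label{alg}
\end{equation}
We measure its systematic error by $\Delta=|\ln(\tilde g^{(n)}/g^{(n)})|$. For pure dead time, $w_m=1$ is the algorithm of Ref.~\cite{Boiko} summed over all pixel pairs. Our weights are
\begin{equation}
w_m=\frac Mm(1-u_m),\qquad
u_m=(-1)^m\binom Mm^{-1}e_m(o_1,\dots,o_M),
\label{weights}
\end{equation}
where $e_m$ is the elementary symmetric polynomial of degree $m$, so that $u_0=1$, and
\begin{equation}
o_j=\frac{\xi_j}{1-\xi_j},\qquad \xi_j=D_*\sin^2\frac{(2j-1)\pi}{4M}.
\end{equation}
For example, $M=4$ and $D_*=1/2$ give $w_4:w_3:w_2:w_1=27:37:47:153$. The common scale cancels in Eq.~(\ref{alg}), so a counter and a four-entry integer table suffice.

\medskip\noindent\textbf{Main result.} \emph{Assume (A)--(C), and let}
\begin{equation}
\Delta_*=4n\artanh q^M,\qquad q=\frac{1-\sqrt{1-D_*}}{1+\sqrt{1-D_*}}.
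\label{main}
\end{equation}
\emph{The weights (\ref{weights}) give $\Delta\le\Delta_*$ for every field in $\mathcal C$. Conversely, take any $\Delta'<\Delta_*$, any number of runs, and any algorithm acting on the complete records. There is a field in $\mathcal C$ for which the algorithm misses $\ln g^{(n)}$ by more than $\Delta'$ with probability at least $1/2$.}

\medskip
For $M=1$ the limit is $-n\ln(1-D_*)$. Plain coincidence counting is thus already optimal with one pixel per field point, and no correction formula can improve its worst case. With several pixels the situation is different. For pure dead time $q=\tanh(x/4)$. If each group receives an integrated intensity of at most $X=Mx$ per dead time, the worst-case error in $\ln g^{(2)}$ is $2X/M$ with unit weights. For large $M$, the weights (\ref{weights}) reduce it to about $8(X/4M)^M$.

\section{Multiphoton correlation measurements at saturation}\label{sec:multi}

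\subsection{Response of the weighted counter}\label{sec:upper}

Fix the intensities, and write $\langle\cdot\rangle_\lambda$ for the corresponding average. By (A), the pixels of a group receive independent Poisson streams of rate $\lambda/M$. By (C), the number $m(t)$ of ready pixels is binomial with $M$ trials and success probability $1-D(t)$. It depends only on the past, and is therefore independent of the arrivals from time $t$ onward. By (B), ready pixels click at the total rate $\lambda m/M$. For any weights written as $w_m=(M/m)(1-u_m)$, with $u_0=1$, it follows that
\begin{equation}
\langle Y\rangle_\lambda=\int_I\lambda(t)\,[1-Q(D(t))]\,dt,\qquad
Q(D)=\sum_{m=0}^M\binom Mm(1-D)^mD^{M-m}u_m.
\label{response}
\end{equation}
The history of the light and the memory of the detector enter only through $D(t)$. Unit weights give $Q=D$, and the inverse ready fraction $w_m=M/m$ gives $Q=D^M$. The weights (\ref{weights}) give
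\begin{equation}
Q(D)=\prod_{j=1}^M[D-(1-D)o_j]=\prod_{j=1}^M\frac{D-\xi_j}{1-\xi_j}
=\frac{T_M(2D/D_*-1)}{T_M(2/D_*-1)},
\label{cheb}
\end{equation}
where $T_M$ is the Chebyshev polynomial. The last equality holds because both sides have the same zeros and equal one at $D=1$.

Since $2/D_*-1=(q+q^{-1})/2$, we have for $0\le D\le D_*$
\begin{equation}
|Q(D)|\le\delta\equiv\frac1{T_M(2/D_*-1)}=\frac{2q^M}{1+q^{2M}}.
\end{equation}
Different groups are independent at fixed intensities. Hence both $\langle\prod Y_k\rangle/\langle\prod\Lambda_k\rangle$ and $\prod\langle Y_k\rangle/\prod\langle\Lambda_k\rangle$ lie between $(1-\delta)^n$ and $(1+\delta)^n$. Therefore
\begin{equation}
\Delta\le n\ln\kappa=\Delta_*,\qquad
\kappa\equiv\frac{1+\delta}{1-\delta}=\Bigl(\frac{1+q^M}{1-q^M}\Bigr)^2,
\label{upper}
\end{equation}
which proves the first half of the main result. Only the loads inside the bins were used. The same argument bounds the errors in the first two rows of Table~\ref{tab}.

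Suppose that a ready pixel also fires spuriously at a known rate $h_i(t)$, which may depend on its own earlier clicks. Subtracting $\int_I w_{m(t)}\sum_{i\ {\rm ready}}h_i(t)\,dt$ from $Y$ restores Eq.~(\ref{response}). Known dark counts and calibrated afterpulse tails therefore leave Eq.~(\ref{upper}) intact, and $\Theta$ then needs to cover only the recovery of the efficiency.

\subsection{Different fields with identical records}\label{sec:lower}

For the converse we construct two fields in $\mathcal C$ that the array cannot tell apart. They are built from flashes in which a blinding pulse is followed by a weak probe.

Consider one group with bin $I$. Take a normalized pulse shape $f_0$ located before $I$ and another, $f_1$, located inside $I$, both within an interval shorter than $\tau_D$. For $D,c\ge0$ with $D+c\le D_*$, put
\begin{equation}
f=Df_0+cf_1,\qquad \lambda(t)=\frac{Mf(t)}{1-\int_0^tf}.
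\label{flash}
\end{equation}
The first arrival at a pixel then has the law $F_{D,c}=Df_0+cf_1+(1-D-c)\varnothing$, where $\varnothing$ is a unit mass on the outcome ``no arrival''. The integrated intensity in the bin is
\begin{equation}
\Lambda=M\ln\frac{1-D}{1-D-c}.
\label{probe}
\end{equation}
A pixel stays ready until its first arrival, so the load never exceeds $D+c\le D_*$. Later arrivals fall within the dead time. The record, afterpulses included, is thus a fixed random function of the $M$ first-arrival times, whose joint law is $F_{D,c}^{\otimes M}$.

Fix a small $c>0$, let $D'=D_*-c$, and introduce the nodes and coefficients
\begin{equation}
D_j=D'\sin^2\frac{j\pi}{2M},\qquad a_j=\prod_{i\ne j}\frac{1-D_i}{D_j-D_i},\qquad j=0,\dots,M.
\end{equation}
By Lagrange interpolation,
\begin{equation}
\sum_ja_jP(D_j)=P(1)\qquad\text{whenever }\deg P\le M.
\label{lagrange}
\end{equation}
The sign of $a_j$ is $(-1)^{M-j}$, which equals $T_M(2D_j/D'-1)$. Applying Eq.~(\ref{lagrange}) to a constant and to this polynomial gives
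\begin{equation}
\sum_ja_j=1,\qquad \sum_j|a_j|=T_M(2/D'-1).
\label{mass}
\end{equation}

We now define random flashes of types $+$ and $-$. In both, $D=D_j$ with probability $|a_j|(1-D_j)/Z$, where $Z$ is a normalization. Type $+$ includes the probe exactly when $a_j>0$, and type $-$ exactly when $a_j<0$. The laws of their first-arrival times differ by
\begin{equation}
\frac1Z\sum_ja_j(1-D_j)\bigl[F_{D_j,c}^{\otimes M}-F_{D_j,0}^{\otimes M}\bigr].
\label{diff}
\end{equation}
The law $F_{D,c}$ is affine in $D$, with a slope that does not depend on $c$. The terms in $D^M$ therefore cancel in the bracket. Multiplied by $1-D$, the bracket is a polynomial of degree at most $M$ that vanishes at $D=1$. By Eq.~(\ref{lagrange}), expression (\ref{diff}) is zero, and the two types give identically distributed records.

Their mean intensities $\mu_\pm=\langle\Lambda\rangle_\pm$ nevertheless differ. As $c\to0$, Eq.~(\ref{probe}) gives $\Lambda\simeq Mc/(1-D_j)$, and the factor $1-D_j$ cancels against the probability of node $j$. By Eq.~(\ref{mass}),
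\begin{equation}
\lim_{c\to0}\frac{\mu_+}{\mu_-}
=\lim_{c\to0}\frac{\sum_{a_j>0}|a_j|}{\sum_{a_j<0}|a_j|}
=\frac{\delta^{-1}+1}{\delta^{-1}-1}=\kappa.
\end{equation}

It remains to push the numerator and the denominator of $g^{(n)}$ in opposite directions. In field $\pm$, with probability $\alpha$, every group receives an independent flash of type $\pm$ timed to its own bin. Otherwise one randomly chosen group receives a flash of type $\mp$ and the others stay dark. Both fields belong to $\mathcal C$ and their records have the same law, while
\begin{equation}
g^{(n)}_\pm=\frac{\alpha\mu_\pm^n}{[\alpha\mu_\pm+(1-\alpha)\mu_\mp/n]^n}.
\end{equation}
As $\alpha,c\to0$, the ratio $g^{(n)}_+/g^{(n)}_-$ tends to $\kappa^{2n}=e^{2\Delta_*}$. For small enough $\alpha$ and $c$, the intervals of radius $\Delta'$ about $\ln g_\pm^{(n)}$ are thus disjoint. The output of any algorithm has the same law for both fields, so it falls in one of these intervals with probability at most $1/2$. This completes the proof of the main result.

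The ambiguity is not confined to small values of $g^{(n)}$. Inserting dark runs multiplies both values by any common factor larger than one. The first two rows of Table~\ref{tab} are approached by the same mixture, using fixed flashes with $D=D'$ in the coincident runs and $D=0$ in the others.

For stationary light one usually averages over time and retains only the lag $\tau$. Equation~(\ref{response}) holds for each time element, so the bound $2\ln\kappa$ remains valid for $g^{(2)}(\tau)$. It is optimal within a factor of two for continuously running pixels with pure dead time and a lag bin of width $b<\tau_D$. To see this, send independent narrow flashes of a single type to both groups, with a long period and a uniformly random phase. Separate the two probes by the central lag $\tau$. Let the blinding pulses precede them by $2s$ and $s$, where $b/2<s<\tau_D/2$. Only probe--probe pairs then fall in the lag bin. As $c\to0$, the mean fluxes are dominated by the blinding pulses, which have the same law for both types. The two values of $g^{(2)}(\tau)$ thus approach the ratio $\kappa^2$, and no algorithm can guarantee an error below $\ln\kappa$.

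\subsection{Autocorrelation with a single group}\label{sec:auto}

When only one field point is of interest, all the pixels can form one group, as in Ref.~\cite{Fiurasek26}. We show that for $M\ge2$ the optimal error is then of order $Mq^{M-1}$. We use the generating function of the Chebyshev polynomials in the form
\begin{equation}
\frac{\sqrt{1-D_*}}{1-D}=1+2\sum_{j\ge1}q^jT_j(2D/D_*-1)=\sum_{j\ge0}c_jQ_j(D).
\label{series}
\end{equation}
Here $c_0=1$ and $c_j=1+q^{2j}$ for $j\ge1$. The polynomial $Q_j$ and the coefficients $u^{(j)}_m$ are those of Eqs.~(\ref{cheb}) and (\ref{weights}) for $j$ pixels, with $Q_0=u_0^{(0)}=1$.

Consider an ordered pair of retained clicks on different pixels, at $t\in I_1$ and $t'\in I_2$. List the other $M-2$ pixels in a fixed order. Let $m_j$ count those among the first $j$ that are ready at $t$, and let $m'_k$ count those among the last $k$ that are ready at $t'$. Give the pair the weight
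\begin{equation}
W=\frac{M}{(M-1)(1-D_*)}\sum_{j+k\le M-2}c_jc_k\,u^{(j)}_{m_j}u^{(k)}_{m'_k}.
\label{pair}
\end{equation}
In each term the two sets of pixels and the two clicking pixels are distinct, and hence independent at fixed intensity. Write $D_t=D(t)$. Summing over the $M(M-1)$ ordered pixel pairs, we find the mean weighted pair rate
\begin{equation}
\lambda(t)\lambda(t')\,\frac{(1-D_t)(1-D_{t'})}{1-D_*}\sum_{j+k\le M-2}c_jc_kQ_j(D_t)Q_k(D_{t'}).
\end{equation}
By Eq.~(\ref{series}), the untruncated sum would give exactly $\lambda(t)\lambda(t')$. The terms of the sum with $j+k=s\ge1$ have total modulus at most $4sq^s$. The relative error in $\langle\Lambda_1\Lambda_2\rangle$ is therefore at most
\begin{equation}
\frac4{1-D_*}\sum_{s\ge M-1}sq^s\le\eta\equiv\frac{4(M-1)q^{M-1}}{(1-q)^2(1-D_*)}.
\label{eta}
\end{equation}
Normalizing by $\langle Y_1\rangle\langle Y_2\rangle$ gives $\Delta\le-\ln[(1-\eta)(1-\delta)^2]$ when $\eta<1$. This holds at every lag, including $I_1=I_2$.

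Conversely, let the bins be disjoint, with starting times less than $\tau_D$ apart. Then no algorithm can guarantee an error below
\begin{equation}
2M(1-D_*)\,q^{M-1}.
\label{autolower}
\end{equation}
To prove this, extend the flash (\ref{flash}) to allow a probe of strength $c$ in each bin. Put $N=M-1$ and $D_j=(D_*-2c)\cos^2(j\pi/2N)$ for $j=0,\dots,N$. Let $b_j=(-1)^j$, halved at the two ends. The sum $\sum_jb_j\cos(kj\pi/N)$ equals $N$ if $k$ is an odd multiple of $N$, and vanishes otherwise. In particular, $\sum_jb_jP(D_j)=0$ whenever $\deg P\le M-2$.

Choose $D=D_j$ with probability $|b_j|/N$. In field $\pm$, send both probes or neither, with equal probabilities, when $\pm b_j>0$. Otherwise send exactly one probe, chosen at random. In an obvious notation, the first-arrival laws differ by
\[
\frac1{2N}\sum_jb_j\bigl[F_{D_j,c,c}^{\otimes M}-F_{D_j,c,0}^{\otimes M}-F_{D_j,0,c}^{\otimes M}+F_{D_j,0,0}^{\otimes M}\bigr].
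\]
Every surviving term in the bracket contains a factor from each probe. Its degree in $D$ is thus at most $M-2$, and the difference vanishes.

As $c\to0$, the mean intensities of the two fields agree to leading order, whereas $\langle\Lambda_1\Lambda_2\rangle_\pm$ becomes proportional to $S_\pm=\sum_{\pm b_j>0}|b_j|(1-D_j)^{-2}$. Squaring Eq.~(\ref{series}) shows that $(1-D)^{-2}$ has positive Chebyshev coefficients, the one of order $N$ being at least $2(N+1)q^N/(1-D_*)$. Hence
\[
S_+-S_-\ge\frac{2NMq^{M-1}}{1-D_*},\qquad S_++S_-\le\frac N{(1-D_*)^2}.
\]
The inequality $\frac12\ln(S_+/S_-)\ge(S_+-S_-)/(S_++S_-)$ now gives the bound (\ref{autolower}). It matches Eq.~(\ref{eta}) within a factor bounded independently of $M$.

For $M=20$ and a coherent pulse with a mean of 20 photons, Ref.~\cite{Fiurasek26} reports a relative error of order $10^{-4}$. In that setting $D_*=1-e^{-1}$ and $q=\tanh\frac14$. Equation~(\ref{eta}) then guarantees a systematic error below $10^{-9}$ for every mixture of coherent pulses up to that strength. The price is the prior knowledge that the light belongs to $\mathcal C$.

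\subsection{Noise and unequal pixels}\label{sec:noise}

An exponentially small bias would be of little use if the noise grew exponentially with $M$. The logarithmic derivative of Eq.~(\ref{cheb}) at $D=1$ gives
\[
\frac1M\sum_j\frac1{1-\xi_j}=\frac{1-q^{2M}}{1+q^{2M}}\,\frac1{\sqrt{1-D_*}}.
\]
The mean of the $o_j$ is therefore at most $\rho=(1-D_*)^{-1/2}-1$. Maclaurin's inequality, which bounds $e_m/\binom Mm$ by the $m$th power of this mean, gives $|u_m|\le\rho^m$. In this subsection we take $D_*\le3/4$, so that $\rho\le1$ and
\begin{equation}
0\le w_m\le\frac{M}{m\sqrt{1-D_*}}.
\label{wbound}
\end{equation}

Write $Y=\sum_aZ_a$, where $Z_a$ is the weight earned by arrival $a$, or zero if it is not retained. Condition on all arrival times and on the detector history before $a$. By (A) and Eq.~(\ref{wbound}), the mean of $Z_a$ is at most $(1-D_*)^{-1/2}$. The off-diagonal terms of $\langle Y^2\rangle_\lambda$ thus sum to at most $\Lambda^2/(1-D_*)$. The diagonal terms sum to $\int_I\lambda\langle mw_m^2/M\rangle_\lambda\,dt$. We use $1/m\le2/(m+1)$ for $m\ge1$ and the binomial bound $\langle1/(m+1)\rangle_\lambda\le1/[(M+1)(1-D)]$. The result is
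\begin{equation}
\langle Y^2\rangle_\lambda\le\frac2{(1-D_*)^2}\,(\Lambda+\Lambda^2).
\end{equation}
An ideal counter has second moment $\Lambda+\Lambda^2$. The mean square of $Y_1\cdots Y_n$ therefore exceeds its ideal value by at most a factor $[2/(1-D_*)^2]^n$, whatever the value of $M$.

Likewise, $\langle(u^{(j)}_{m_j})^2\rangle_\lambda\le[D+(1-D)\rho^2]^j\le(2-2\sqrt{1-D_*})^j$. For $D_*<3/4$ this decays geometrically. By the triangle inequality, the root-mean-square pair weight (\ref{pair}) is then also bounded independently of $M$.

The pixels of a real group do not see exactly the same field. Let them remain independent, with individual intensities $\lambda^{(i)}$ summing to $\lambda$ and individual loads $D^{(i)}\le D_*$. The mean weighted rate is $\sum_i\lambda^{(i)}r_i$, where $r_i=\langle w_m\mathbf 1_{i\ {\rm ready}}\rangle_\lambda$. Now $\sum_ir_i=M(1-\langle u_m\rangle_\lambda)$ and $r_i-r_j=(D^{(j)}-D^{(i)})\bar w_{ij}$. Here $\bar w_{ij}$ is the mean weight given that exactly one of pixels $i$ and $j$ is ready. The rate is therefore exactly
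\begin{equation}
\lambda(1-\langle u_m\rangle_\lambda)-\frac1M\sum_{i<j}(\lambda^{(i)}-\lambda^{(j)})(D^{(i)}-D^{(j)})\,\bar w_{ij}.
\end{equation}

Suppose that $|\lambda^{(i)}-\lambda^{(j)}|\le\epsilon\lambda/M$ and $|D^{(i)}-D^{(j)}|\le\epsilon'$. Equation~(\ref{wbound}) and the binomial bound for $M-2$ pixels give $0\le\bar w_{ij}\le M/[(M-1)(1-D_*)^{3/2}]$. The average $\langle u_m\rangle_\lambda$ is the unique symmetric function that is affine in each load and reduces to $Q$ for equal loads. Expanding about the mean load $\bar D$, it equals
\[
\sum_{k=0}^M\frac{Q^{(k)}(\bar D)}{k!}\binom Mk^{-1}e_k(D^{(1)}-\bar D,\dots,D^{(M)}-\bar D).
\]
Since $|T_M^{(k)}(y)|\le T_M^{(k)}(1)$ on $[-1,1]$ \cite{Rivlin}, its modulus is at most $\delta\,T_M(1+2\epsilon'/D_*)$. Thus $\delta$ in Eq.~(\ref{upper}) is replaced by
\begin{equation}
\delta\,T_M\Bigl(1+\frac{2\epsilon'}{D_*}\Bigr)+\frac{\epsilon\epsilon'}{2(1-D_*)^{3/2}},
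\end{equation}
provided this is less than one. The additive term is of second order in the mismatch, as was found for unbalanced pulsed detectors in Ref.~\cite{Fiurasek26}.

\section{Results for different source types and discussion}\label{sec:results}

\subsection{Intensity-modulated light source}\label{sec:mod}

An idealized version of the AC-driven lamp of Ref.~\cite{Boiko} has $\lambda=\lambda_0(1+\cos\varphi)$ at both groups, so that $g^{(2)}(0)=3/2$. We take pure dead time and the limit of slow modulation. The phase $\varphi$ is then uniformly distributed and constant during a run, and the pixels are in their steady state. With $y=\lambda\tau_D/M$, the load is $D=y/(1+y)$ and the count rate per pixel is $D/\tau_D$.

Put $s^2=1+2\lambda_0\tau_D/M$. Averaging over $\varphi$ gives $\langle(1+y)^{-1}\rangle=1/s$ and $\langle(1+y)^{-2}\rangle=(1+s^2)/2s^3$. The mean count rate $\mu$ per pixel therefore obeys $\mu\tau_D=1-1/s$, and unit weights return
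\begin{equation}
\tilde g^{(2)}(0)=\frac{\langle D^2\rangle}{\langle D\rangle^2}=1+\frac{1-\mu\tau_D}2.
\end{equation}
At $\tau_D=15$~ns and $\mu=30$~MHz, the limiting rate quoted in Ref.~\cite{Boiko}, this is $1.275$. The peak load is $D_*=1-1/s^2$, which gives $q=\mu\tau_D/(2-\mu\tau_D)\approx0.29$. With two groups of eight pixels at the same count rate, the weights (\ref{weights}) give $\Delta<4.1\times10^{-4}$. They use no information about the waveform beyond its peak load.

\subsection{Thermal light source}

Thermal intensities are unbounded, so the load occasionally exceeds any chosen $D_*$. For $D_*<D\le1$, each factor $(D-\xi_j)/(1-\xi_j)$ in Eq.~(\ref{cheb}) lies in $(0,D]$. Hence $0<Q(D)\le D^M$, and beyond their design range the weights lose no more than the inverse ready fraction does. For every classical field, Eq.~(\ref{response}) gives
\begin{equation}
(1-\delta)^n(1-\omega_n)\le\frac{\langle Y_1\cdots Y_n\rangle}{\langle\Lambda_1\cdots\Lambda_n\rangle}\le(1+\delta)^n,\qquad n\ge1.
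\label{tail}
\end{equation}
Here $\omega_n$ is the fraction of $\langle\Lambda_1\cdots\Lambda_n\rangle$ contributed by realizations and times at which some load exceeds $D_*$.

For slow single-mode thermal light, $y$ is exponentially distributed with mean $\bar y$. At zero lag,
\[
\omega_n=e^{-z}\sum_{k=0}^n\frac{z^k}{k!},\qquad z=\frac{D_*}{(1-D_*)\bar y}.
\]
Unit weights return $\tilde g^{(2)}(0)=[1-2v+(1-v)/\bar y]/(1-v)^2$, where $v=\langle(1+y)^{-1}\rangle=e^{1/\bar y}E_1(1/\bar y)/\bar y$ and $E_1$ is the exponential integral. At $\bar y=0.1$ this is $1.74$ instead of $2$. With $M=8$ and $D_*=0.6$ we have $z=15$, and Eq.~(\ref{tail}) gives $\Delta<10^{-4}$.

\subsection{Nonclassical light and crosstalk}\label{sec:quantum}

For nonclassical light, or for pixels that trigger one another, the number of ready pixels is no longer binomial. The weights $w_m=M/m$ still obey an exact identity, for which only (A) and (B) are needed. Readiness may now be any function of the earlier record that makes (B) true. For instance, a pixel can be declared not ready for a short time after a click on a neighbouring wire, provided the record preserves the order of the two clicks.

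Condition on all arrival times and select $n$ arrivals, numbered in time order, in the same or different groups. Let $B_k=1$ if the $k$th finds no ready pixel in its group, and $B_k=0$ otherwise. By (A), the mean of $Z_k$ given the earlier history is $(m/M)(M/m)=1$ for $m\ge1$ and zero for $m=0$. That is, it equals $1-B_k$. Removing the factors one at a time, starting with the latest, gives
\begin{equation}
1-\langle Z_1\cdots Z_n\rangle=\sum_{k=1}^n\langle Z_1\cdots Z_{k-1}B_k\rangle.
\label{quantum}
\end{equation}
The right-hand side lies between $0$ and $\sum_kM^{k-1}\langle B_k\rangle$. By (B), every retained click is an arrival. The weighted count of $n$ distinct clicks therefore estimates the unnormalized correlation function, with a deficit caused only by arrivals at a group having no ready pixel.

For pure dead time, $B_k=1$ requires that the $N_k$ arrivals at that group in the preceding $\tau_D$ have covered all $M$ pixels. A union bound over subsets of $M$ arrivals gives
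\begin{equation}
\langle B_k\rangle\le\frac{N_k(N_k-1)\cdots(N_k-M+1)}{M^M}.
\end{equation}
There is thus no systematic error, at any order or lag, for a state that never sends more than $M$ photons to a group within one dead time. For one short pulse, the weighted count depends only on the number of clicks. Exactness up to $M$ photons fixes such a function uniquely, so it coincides with the estimator of Ref.~\cite{Fiurasek26}. Equation~(\ref{quantum}) extends that estimator to free-running detectors with memory.

\section{Conclusion}

We have determined how accurately a free-running SPAD array can measure the normalized intensity correlations of unknown classical light. The limit for $g^{(n)}$ is $4n\artanh q^M$, and it is reached by weighting each click according to the number of ready pixels in its group. The error of coincidence counting is linear in the load. The weights replace it by an error that falls exponentially with the number of pixels, at a bounded cost in noise for loads up to $3/4$.

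Exact optimality has been proved for time-resolved correlations between distinct groups. Under the conditions stated above, the bounds agree within a factor of two for time-averaged correlations, and within a constant for short-lag autocorrelations. We claim no optimality for nonclassical light, and the converse does not cover active gating or variable attenuation. All the limits concern systematic error within the model. In a practical device, counting statistics, timing jitter and pixel mismatch will set the floor once dead time has been removed. Since the algorithm needs only the click times, it can be tested on existing time-tag records.

\begin{thebibliography}{99}

\bibitem{HBT} R. Hanbury Brown and R. Q. Twiss, ``Correlation between photons in two coherent beams of light,'' Nature \textbf{177}, 27 (1956).

\bibitem{Boiko} D. L. Boiko, N. J. Gunther, N. Brauer, M. Sergio, C. Niclass, G. B. Beretta, and E. Charbon, ``On the application of a monolithic array for detecting intensity-correlated photons emitted by different source types,'' Opt. Express \textbf{17}, 15087 (2009).

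\bibitem{Schatzel} K. Sch\"atzel \emph{et al.}, ``Correction of detection-system dead-time effects on photon-correlation functions,'' J. Opt. Soc. Am. B \textbf{6}, 937 (1989).

\bibitem{Ann} B. Ann, Y. Song, J. Kim, D. Yang, and K. An, ``Correction for the detector-dead-time effect on the second-order correlation of stationary sub-Poissonian light in a two-detector configuration,'' Phys. Rev. A \textbf{92}, 023830 (2015).

\bibitem{Jorgensen} F. J. N. Jorgensen and S. G. Johnson, ``Fundamental bounds and efficient estimation for dead-time-constrained event detection, with application to single-photon lidar,'' arXiv:2605.23210 (2026).

\bibitem{Clark} R. N. Clark, S. G. Bishop, J. K. Cannon, J. P. Hadden, P. R. Dolan, A. G. Sinclair, and A. J. Bennett, ``Measuring photon correlation using imperfect detectors,'' arXiv:2411.12835 (2024).

\bibitem{Fiurasek26} J. Fiur\'a\v{s}ek, ``Direct estimation of $g^{(2)}(0)$ from click statistics of a multiplexed detector,'' arXiv:2610.03040 (2026).

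\bibitem{Kovalenko} O. P. Kovalenko, J. Sperling, W. Vogel, and A. A. Semenov, ``Geometrical picture of photocounting measurements,'' Phys. Rev. A \textbf{97}, 023845 (2018).

\bibitem{Kumazawa} M. Kumazawa, T. Sasaki, and M. Koashi, ``Rigorous calibration method for photon-number statistics,'' arXiv:1710.00457 (2017).

\bibitem{Fiurasek25} J. Fiur\'a\v{s}ek, ``Fundamental limits on determination of photon number statistics from measurements with multiplexed on/off detectors,'' arXiv:2503.17480 (2025).

\bibitem{Coates} P. B. Coates, ``The correction for photon `pile-up' in the measurement of radiative lifetimes,'' J. Phys. E \textbf{1}, 878 (1968).

\bibitem{Aalen} O. Aalen, ``Nonparametric inference for a family of counting processes,'' Ann. Statist. \textbf{6}, 701 (1978).

\bibitem{Lepski} O. Lepski, A. Nemirovski, and V. Spokoiny, ``On estimation of the $L_r$ norm of a regression function,'' Probab. Theory Relat. Fields \textbf{113}, 221 (1999).

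\bibitem{WuYang} Y. Wu and P. Yang, ``Chebyshev polynomials, moment matching, and optimal estimation of the unseen,'' Ann. Statist. \textbf{47}, 857 (2019).

\bibitem{Glauber} R. J. Glauber, ``The quantum theory of optical coherence,'' Phys. Rev. \textbf{130}, 2529 (1963).

\bibitem{Kelley} P. L. Kelley and W. H. Kleiner, ``Theory of electromagnetic field measurement and photoelectron counting,'' Phys. Rev. \textbf{136}, A316 (1964).

\bibitem{Rivlin} T. J. Rivlin, \emph{Chebyshev Polynomials}, 2nd ed. (Wiley, New York, 1990).

\end{thebibliography}
\end{document}
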